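\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\bg}{\textsc{BeamGreedy}}
\newcommand{\step}{\textsc{Step}}
\newcommand{\search}{\textsc{Search}}
\newcommand{\qs}{\textsc{QuickStream}}

\begin{document}
\title{Tight Query Bounds for Maximization of\\ Monotone Submodular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many value queries are needed to maximize a monotone submodular function on $n$ elements under a cardinality constraint $k$. For all $n$ and $k$, and every expected ratio $\alpha$ between $2k/n$ and $1-1/e-\varepsilon$, we show that the randomized query complexity is
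\[
\Theta\Big(\alpha^3 n+\alpha^{3/2}\sqrt{nk}+\alpha^2 n/k+\log(\alpha n/k)\Big).
\]
Thus, over a wide range of $k$, the best ratio attainable with $n/c$ queries is $\Theta(c^{-1/3})$. The previous guarantee was $\Theta(1/c)$, which no deterministic algorithm can improve in this range. For constant ratios we obtain a lower bound of $\Omega(n)$ with no logarithmic loss: whatever the value of $k$, an algorithm with $o(n)$ queries has ratio at most $k/n+o(1)$, which is what a random set achieves. This holds even for additive functions, and even if infeasible sets may be queried.
\end{abstract}

\section{Introduction}

\begin{table}[t]
\caption{Bounds on the number of value queries for SMCC.}\label{tab}
\begin{center}\small
\begin{tabular}{llll}\toprule
Reference & Ratio & Range of $k$ & Queries\\ \midrule
\cite{MBKVK,Kuhnle,LFKK} & $1-1/e-\varepsilon$ & all & $O(n)$\\
\qs{} \cite{Kuhnle} & $1/(4c)-\varepsilon$ & all & at most $\lceil n/c\rceil+c$\\
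\cite{Kuhnle,LFKK} & constant & $o(n)$ & $\Omega(n/k)$\\
\cite{LFKK} & $k/n+\varepsilon$ & $\Theta(n)$ & $\Omega(n/\log n)$\\
\cite{PR} & constant & $o(n)$ & $\Omega(n/\log^2 n)$\\ \midrule
Theorem \ref{thm:main} & $\alpha$ & $k\le\alpha n/2$ & $\Theta\big(\alpha^3 n+\alpha^{3/2}\sqrt{nk}+\frac{\alpha^2 n}{k}+\log\frac{\alpha n}{k}\big)$\\
Theorem \ref{thm:random} & $k/n+\varepsilon$ & all & $\Omega(n)$\\ \bottomrule
\end{tabular}
\end{center}
\end{table}

Let $\U$ be a ground set of size $n$, let $f:2^{\U}\to\R_{\ge0}$, and write $f(X\mid S)=f(X\cup S)-f(S)$. The function $f$ is \emph{monotone} and \emph{submodular} if $f(X\mid S)\ge f(X\mid T)\ge0$ for all $X$ and all $S\subseteq T$. Coverage, facility location and influence in networks are standard examples. Submodular maximization under a cardinality constraint (SMCC) asks for a set of at most $k$ elements whose value is close to $\opt=\max_{|S|\le k}f(S)$. The function is accessed through an oracle that returns the exact value of any set, feasible or not. The greedy algorithm attains ratio $1-1/e$ with $O(nk)$ queries \cite{NWF}, and polynomially many queries cannot give a better constant \cite{NW}.

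Evaluating $f$ is often the dominant cost, and a long line of work has reduced the number of queries for ratio $1-1/e-\varepsilon$ to $O(n)$. A linear number of queries is not an obvious barrier, because one query can involve many elements. Indeed, the algorithm \qs{} of Kuhnle \cite{Kuhnle} reaches ratio nearly $1/(4c)$ with about $n/c$ queries. This leaves two questions. Is a constant ratio possible with $o(n)$ queries when $k$ grows with $n$? More generally, what is the best ratio for a given number of queries?

\paragraph{Contributions}
We answer both questions. A randomized algorithm has \emph{ratio} $\alpha$ if its output $S$ is always feasible and $\E f(S)\ge\alpha\cdot\opt$ on every instance. Queries are counted in the worst case. A uniformly random $k$-set has ratio $k/n$ and uses no queries, so only larger ratios are of interest. Define
\[
\Phi(n,k,\alpha)=\alpha^3 n+\alpha^{3/2}\sqrt{nk}+\frac{\alpha^2 n}{k}+\log_2\frac{\alpha n}{k}.
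\]
\begin{itemize}
\item We determine the query complexity of SMCC in all three parameters, by a new algorithm (Section \ref{sec:alg}) and a matching lower bound (Section \ref{sec:lb}).
\begin{theorem}\label{thm:main}
Fix $\varepsilon>0$. For all $n$, $k\ge1$ and $2k/n\le\alpha\le1-1/e-\varepsilon$, the least number of queries with which a randomized algorithm attains ratio $\alpha$ for SMCC is $\Theta(\Phi(n,k,\alpha))$. The hidden constants depend only on $\varepsilon$.
\end{theorem}
For example, suppose that $c\ge1$, $c^{1/3}\le k\le n/c$ and $n/c=\omega(\log n)$. Then the optimal ratio with $n/c$ queries is $\Theta(c^{-1/3})$. Deterministic algorithms are limited to $O(1/c)$ in this range (Proposition \ref{prop:det}).

\item We show that a sublinear number of queries gives no constant advantage over a random set.
\begin{theorem}\label{thm:random}
For all $1\le k\le n$ and $1\le Q\le n$, a randomized algorithm for SMCC with $Q$ queries has ratio at most $k/n+115\,(Q/n)^{1/4}$, even on additive functions.
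\end{theorem}
Hence every constant ratio between $k/n+\varepsilon$ and $1-1/e-\varepsilon$ costs $\Theta(n)$ queries, and the algorithms of \cite{MBKVK,Kuhnle,LFKK} are optimal for fixed $\varepsilon$ throughout this range.
\end{itemize}
An algorithm that reaches $\alpha\cdot\opt$ with probability $\delta$ has ratio $\delta\alpha$, so our lower bounds apply to such algorithms too. Table \ref{tab} compares the results with earlier bounds.

\subsection{Related Work}

\paragraph{Fast Approximation Algorithms}
The stochastic greedy algorithm of Mirzasoleiman et al.\ \cite{MBKVK} adds the best element of a fresh random sample in each step, and has ratio $1-1/e-\varepsilon$ with $O(n\log(1/\varepsilon))$ queries. Kuhnle \cite{Kuhnle} and, independently, Li, Feldman, Kazemi and Karbasi \cite{LFKK} obtained this ratio deterministically with $O(n/\varepsilon)$ queries. We use the latter result when $\alpha$ exceeds a small constant. Our algorithm takes its outer loop from stochastic greedy, and the device of treating a block as one element from \qs.

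\paragraph{Query Lower Bounds}
Hiding one valuable element gives a bound of $\Omega(n/k)$ for constant ratios \cite{Kuhnle,LFKK}. This is linear only for bounded $k$. For $k=\Theta(n)$, Li et al.\ \cite{LFKK} showed that $\Omega(n/\log n)$ queries are needed to beat a random set. The closest earlier result is due to Peng and Rubinstein \cite{PR}, who proved a bound of $\Omega(n/\log^2n)$ for constant ratios and $k=o(n)$. They obtain near-linear bounds both for finding a good set of an additive function and for estimating $\opt$ of a submodular one. We do not treat estimation. At the other end of the scale, Jiang et al.\ \cite{Jiang} showed that deterministic algorithms with ratio exactly $1-1/e$ need $\Omega(n^{4/3})$ queries.

\paragraph{Adaptive Sensing}
For additive functions, a query is a linear measurement. Locating a large coordinate in noise by repeatedly narrowing a group is familiar from adaptive sparse recovery \cite{IPW} and compressive binary search \cite{DA}. Our shrinking list of candidates resembles successive halving \cite{KKS}. In our setting the noise is created by an unknown submodular function, which has no given scale or tail bound and can mask a valuable element. Our lower bound follows the plan of Arias-Castro, Cand\`es and Davenport \cite{ACD}: change one coordinate, and charge the algorithm's ability to notice to the measurement effort spent on that coordinate. Their noise is Gaussian, as is the noise in \cite{PW}. Gaussian weights would violate monotonicity, so we need a different argument.

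\section{The \bg{} Algorithm}\label{sec:alg}

The following example explains the exponent $3$. Let $f$ be additive, with $k$ elements of weight $1$ and all other weights of order $\alpha$. The light elements of a random group of size $s$ have a total weight that fluctuates by about $\alpha\sqrt s$. One query can therefore detect a heavy element in a group of size about $1/\alpha^2$. We need only $\alpha k$ heavy elements, so it is enough to scan $\alpha n$ elements, at a cost of $\alpha^3n$ queries.

In general the fluctuations may be much larger. The main idea of the analysis is that large fluctuations must come from elements with large marginal gains, and searches in \emph{smaller} groups would then find those elements. The algorithm therefore mixes searches at all group sizes up to a maximum $2^J$. It uses oracle answers only through comparisons and needs no estimate of $\opt$.

Pseudocode is given in Algorithm \ref{alg}. A \emph{block} is the set of elements seen in $b$ independent uniform draws from $\U$. The procedure \search{} places independent blocks in a row. A \emph{level-$h$ interval} is one of the pieces obtained by cutting this row into consecutive runs of $2^{j-h}$ positions. Inside a set function, a set of positions stands for the union of its blocks. Ties are broken arbitrarily.

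\begin{algorithm}[t]
\caption{An algorithm with ratio $\Omega(\alpha)$ and $O(\Phi(n,k,\alpha))$ queries.}\label{alg}
\begin{algorithmic}[1]
\Procedure{BeamGreedy}{$f,k,\alpha$}
\State $Q\gets\Phi(n,k,\alpha)$, \ $b\gets\max\{1,\lfloor k/Q\rfloor\}$, \ $t\gets\lfloor k/b\rfloor$, \ $q\gets\max\{1,Q/k\}$
\State $J\gets$ the least nonnegative integer with $2^J\ge\alpha n/(Qb)$; \ $A\gets\emptyset$
\For{$t$ iterations}
\If{at most $32qt$ queries have been made} $A\gets A\cup\step(A)$
\EndIf
\EndFor
\State \textbf{return} $A$
\EndProcedure
\Procedure{Step}{$A$}
\State $\omega_j\gets2^{-j/8}/25$ for $0\le j<J$, and $\omega_J\gets1/2$
\State $r_j\gets\lceil q/(j+1)\rceil$ and $\lambda_j\gets\omega_jq/((j+1)r_j)$ for $0\le j\le J$
\State $\mathcal C\gets\{\text{one fresh block}\}$
\State Select at most one index, selecting $j$ with probability $\lambda_j$
\If{$j$ was selected} add to $\mathcal C$ the outputs of $r_j$ independent calls of $\search(A,j)$
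\EndIf
\State \textbf{return} a block $X\in\mathcal C$ maximizing $f(A\cup X)$
\EndProcedure
\Procedure{Search}{$A,j$}
\State $B_h\gets\lceil(j+1)2^{-h/8}/5\rceil$ for $0\le h\le j$
\State Draw a row of $B_02^j$ independent blocks, and keep all $B_0$ level-$0$ intervals
\For{$h=1,\dots,j$}
\State Query $f(A\cup I)$ for both halves $I$ of each interval kept at level $h-1$
\State Keep the $B_h$ halves of largest value
\EndFor
\State \textbf{return} the block in the one remaining interval
\EndProcedure
\end{algorithmic}
\end{algorithm}

The procedures are well defined. Since $j+1\le5\cdot2^{j/8}$, we have $B_j=1$. Since $\sum_{j\ge0}2^{-j/8}<12.5$, we have $\sum_j\lambda_j\le\sum_j\omega_j<1$.

\begin{theorem}\label{thm:upper}
There is an absolute constant $c_0\in(0,1)$ such that, for $2k/n\le\alpha\le1$, \bg{} makes $O(\Phi(n,k,\alpha))$ queries and has ratio at least $c_0\alpha$.
\end{theorem}

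This gives the upper bound in Theorem \ref{thm:main}. If $\alpha\le c_0$, run \bg{} with parameter $\alpha/c_0$, which changes $\Phi$ by a constant factor. If $\alpha>c_0$, then $\Phi=\Omega(n)$, and we use the algorithm of \cite{Kuhnle,LFKK}.

\subsection{The Gain of One Step}

\begin{lemma}\label{lem:step}
There is an absolute constant $c_1>0$ with the following property. Let $q\ge1$, $b\le n/k$ and $s=2^J$. For every $A\subseteq\U$ and every set $O$ of $k$ elements,
\[
\E f(\step(A)\mid A)\ \ge\ c_1\,f(O\mid A)\cdot\min\Big\{\frac1s,\ \frac1{k\sqrt s},\ \frac{qsb}{n}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $g=f(\,\cdot\mid A)$ and $M=\E g(\step(A))$. Let $R_r$ be the union of $r$ independent blocks, and let $X$ be a further independent block. Put
\[
m(r)=\E g(R_r),\qquad Y_r=g(X\mid R_r).
\]
By submodularity, $Y_r$ is stochastically nonincreasing in $r$. Since $\mathcal C$ always contains a fresh block,
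\begin{equation}\label{eq:mean}
m(r+1)-m(r)=\E Y_r\le\E Y_0\le M.
\end{equation}
If $M=0$, then $g$ vanishes identically, so assume $M>0$. Let $C\ge3$ be a sufficiently large absolute constant. No constant hidden in $O(\cdot)$ below depends on $C$. With $x_+=\max\{x,0\}$, define
\[
W_j=C\,2^{j/2}M,\qquad T_j=\E\,(Y_{2^j-1}-W_j)_+ .
\]
We will prove by induction on $j\le J$ the tail bound
\[
(\mathrm H_j):\qquad T_u\le1000\cdot2^{-7u/8}M\quad\text{for all }0\le u\le j .
\]
The base case follows from \eqref{eq:mean}. We need three claims. The first says that a search cannot often return a block worth much more than $M$.

\begin{claim}\label{cl:output}
Let $j\le J$ and $V_j=g(\search(A,j))$. Then $\E(V_j-W_j)_+\le2(j+1)M/(\omega_jq)$.
\end{claim}
\begin{proof}
Let $Z$ be the maximum of $r_j$ independent copies of $V_j$, so that $\lambda_j\E Z\le M$. From $(j+1)r_j\le(j+2)q$ we get $\lambda_j\ge2^{-j/8}/(25(j+2))$. Hence $\E Z\le W_j/2$ for large $C$. For $x\ge W_j$, Markov's inequality gives $\Pr(Z>x)\le1/2$, and so
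\[
r_j\Pr(V_j>x)\le-\ln\big(1-\Pr(Z>x)\big)\le2\Pr(Z>x).
\]
Integration over $x\ge W_j$ yields $r_j\E(V_j-W_j)_+\le2\E Z\le2M/\lambda_j$, which is the claim.
\end{proof}

Next, the tail bound makes the values of random groups concentrate.

\begin{claim}\label{cl:conc}
Assume $(\mathrm H_j)$. For $0\le r\le2^j$,
\[
\Pr\big(|g(R_r)-m(r)|>W_j/3\big)\le O(1/C)\cdot\big((r/2^j)^{5/4}+2^{-3j/8}\big).
\]
\end{claim}
\begin{proof}
The case $r=0$ is trivial. Otherwise let $v=\lfloor\log_2r\rfloor\le j$. Let $\E_i$ denote expectation conditional on the first $i$ blocks of $R_r$. Let $Y^{(i)}$ be the marginal gain of the $i$-th block with respect to the other $r-1$ blocks; it is distributed as $Y_{r-1}$. Since $g(R_r)-Y^{(i)}$ does not depend on the $i$-th block,
\[
g(R_r)-m(r)=\sum_{i=1}^r(\E_i-\E_{i-1})\,g(R_r)=\sum_{i=1}^r(\E_i-\E_{i-1})\,Y^{(i)}.
\]
Split $Y^{(i)}$ into $L_i=\min\{Y^{(i)},W_v\}$ and $(Y^{(i)}-W_v)_+$. This splits the last sum into $\Sigma_{\rm low}+\Sigma_{\rm high}$. For $u\le v$ we have $r-1\ge2^u-1$, so $\E(Y^{(i)}-W_u)_+\le T_u$. In particular,
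\[
\E|\Sigma_{\rm high}|\le2rT_v=O(2^{j/8}M).
\]
For the low part, cutting the range of $L_i$ at $W_0,\dots,W_{v}$ gives
\[
L_i^{5/2}\le W_0^{3/2}\,Y^{(i)}+\frac52\sum_{u<v}W_{u+1}^{3/2}\,(Y^{(i)}-W_u)_+ .
\]
Take expectations and use \eqref{eq:mean} and $(\mathrm H_j)$. As $\sum_u2^{3u/4-7u/8}$ converges, $\E L_i^{5/2}=O(C^{3/2}M^{5/2})$. By Jensen's inequality, the same bound holds for $\E|D_i|^{5/2}$, where $D_i=(\E_i-\E_{i-1})L_i$.

Burkholder's inequality \cite{Burk} states that martingale differences satisfy $\E|\sum_iD_i|^a\le c_a\E(\sum_iD_i^2)^{a/2}$ for $1<a<\infty$, where $c_a$ depends only on $a$. With $a=5/2$ and H\"older's inequality, it gives
\[
\E|\Sigma_{\rm low}|^{5/2}\le c_{5/2}\,r^{1/4}\sum_i\E|D_i|^{5/2}=O\big(r^{5/4}C^{3/2}M^{5/2}\big).
\]
The claim follows by applying Markov's inequality to each part at the threshold $W_j/6$.
\end{proof}

Concentration in turn lets the search follow a valuable block to the end. In $\search(A,j)$, let $X_i$ be the block at position $i$. Let $N_i$ be the union of the other $2^j-1$ blocks in its level-$0$ interval.

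\begin{claim}\label{cl:survive}
Assume $(\mathrm H_j)$. For each position $i$ there is an event $\G_i$, determined by the blocks at the other positions, such that $\Pr(\G_i)\ge3/4$ and the following holds. If $\G_i$ occurs and $g(X_i\mid N_i)>W_j$, then the search ends at position $i$.
\end{claim}
\begin{proof}
Let $I_h$ be the level-$h$ interval containing $i$. Call an interval $I$ \emph{inflated} if $i\notin I$ and $g(I)>m(|I|)+W_j/3$. Let $\G_i$ be the event that for every $1\le h\le j$:
\begin{itemize}
\item[(a)] $g(I_h\setminus\{i\})\ge m(|I_h|-1)-W_j/3$;
\item[(b)] if $B_{h-1}=1$, the interval $I_{h-1}\setminus I_h$ is not inflated;
\item[(c)] if $B_{h-1}\ge2$, fewer than $B_h$ of all the $B_02^h$ level-$h$ intervals are inflated.
\end{itemize}
None of these conditions involves $X_i$. Suppose that they hold and that $g(X_i\mid N_i)>W_j$. By submodularity, (a), \eqref{eq:mean} and $M\le W_j/3$,
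\[
g(I_h)>m(|I_h|-1)+2W_j/3\ge m(|I_h|)+W_j/3 .
\]
So $I_h$ strictly beats every other level-$h$ interval that is not inflated. By (b) or (c), if $I_{h-1}$ is kept then so is $I_h$. The search therefore ends at $i$.

By Claim \ref{cl:conc}, the probability that (a) or (b) fails at some level is at most
\[
O(1/C)\sum_{h=1}^j\big(2^{-5h/4}+2^{-3j/8}\big)=O(1/C).
\]
Now let $h$ satisfy $B_{h-1}\ge2$. Then $2^{h/8}\le j+1$ and $B_0/B_h\le2\cdot2^{h/8}$. By Claim \ref{cl:conc} and Markov's inequality, (c) fails at this level with probability at most
\[
\frac{B_02^h}{B_h}\cdot O(1/C)\big(2^{-5h/4}+2^{-3j/8}\big)\le O(1/C)\big(2^{-h/8}+(j+1)^92^{-3j/8}\big).
\]
The sum over $h\le j$ is $O(1/C)$, uniformly in $j$. Thus $\Pr(\G_i)\ge3/4$ for large $C$.
\end{proof}

We now combine the claims. Assume $(\mathrm H_j)$ for some $j\le J$. By Claim \ref{cl:survive}, the events $\G_i\cap\{g(X_i\mid N_i)>W_j\}$ are disjoint, and on the $i$-th of them $V_j=g(X_i)\ge g(X_i\mid N_i)$. There are at least $(j+1)2^j/5$ positions. By Claim \ref{cl:output}, some position $i$ therefore satisfies
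\begin{equation}\label{eq:capture}
\E\big[(g(X_i\mid N_i)-W_j)_+\one_{\G_i}\big]\le\frac{10M}{\omega_j\,q\,2^j}.
\end{equation}

Suppose that $j<J$. Let $N'$ be a copy of $N_i$ that is independent of the whole row. By submodularity,
\[
(g(X_i\mid N_i\cup N')-W_j)_+\le(g(X_i\mid N_i)-W_j)_+\one_{\G_i}+(g(X_i\mid N')-W_j)_+(1-\one_{\G_i}).
\]
The left side has mean at least $T_{j+1}$, because $N_i\cup N'$ consists of $2^{j+1}-2$ blocks and $W_j\le W_{j+1}$. The pair $(X_i,N')$ is independent of $\G_i$, so the last term has mean at most $T_j/4$. By \eqref{eq:capture} and $q\ge1$,
\[
T_{j+1}\le250\cdot2^{-7j/8}M+T_j/4\le500\cdot2^{-7j/8}M\le1000\cdot2^{-7(j+1)/8}M .
\]
This completes the induction.

Finally, take $j=J$, so that the right side of \eqref{eq:capture} is $20M/(qs)$. For $o\in O$, consider the event that exactly one of the $b$ draws forming $X_i$ lands in $O$, and that this draw equals $o$. These events are disjoint. Each has probability $(b/n)(1-k/n)^{b-1}\ge b/(en)$, since $b\le n/k$. Conditional on the other blocks, the mean of $(g(X_i\mid N_i)-W_J)_+$ is thus at least
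\[
\frac b{en}\sum_{o\in O}\big(g(\{o\}\mid N_i)-W_J\big)_+\ \ge\ \frac b{en}\big(g(O)-g(N_i)-kW_J\big).
\]
Multiply by $\one_{\G_i}$ and take expectations. Since $\E g(N_i)\le sM$ by \eqref{eq:mean},
\[
\frac{20M}{qs}\ \ge\ \frac b{en}\Big(\frac34\,g(O)-sM-Ck\sqrt s\,M\Big).
\]
Hence $sM\ge g(O)/4$, or $Ck\sqrt s\,M\ge g(O)/4$, or $M\ge qsb\,g(O)/(80en)$. The lemma holds in each case.
\end{proof}

\subsection{Query Complexity and Ratio}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Since $\alpha n\ge2k$, we have $Q\ge1$ and $Q\ge\alpha^{3/2}\sqrt{nk}\ge\alpha k$. Checking the cases $Q\ge k$ and $Q<k$ gives
\begin{equation}\label{eq:param}
b\le k,\qquad b\le1/\alpha\le n/k,\qquad k/2\le Qb\le qk,\qquad qt\le2Q .
\end{equation}
Let $s=2^J$. Either $s=1$ or $s<2\alpha n/(Qb)$. In both cases $s\le4\alpha n/k$, so $J\le Q+2$. The output is feasible because $tb\le k$.

We first count queries. A call of $\search(A,j)$, together with the evaluation of its output, costs at most $1+2\sum_{h<j}B_h\le7(j+1)$ queries. A call of \step{} thus costs at most $1+7\sum_j\lambda_jr_j(j+1)\le8q$ queries in expectation, and $O(q+J)$ in the worst case. The total is always at most $32qt+O(q+J)=O(Q)$. By Markov's inequality, the probability that any iteration is skipped is at most $1/4$.

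We next bound the ratio. If the output has value above $\opt/2$ with probability at least $1/4$, the ratio is at least $1/8$. Otherwise, each iteration has probability at least $1/2$ of calling \step{} on a set $A$ with $f(A)\le\opt/2$. For such $A$ and an optimal set $O$ of size $k$, we have $f(O\mid A)\ge\opt/2$. Summing Lemma \ref{lem:step} over the $t\ge k/(2b)$ iterations shows that the ratio is at least
\[
\frac{c_1}{8}\min\Big\{\frac k{bs},\ \frac1{b\sqrt s},\ \frac{qsk}n\Big\}.
\]
By \eqref{eq:param}, the third term is at least $Qbs/n\ge\alpha$. If $s=1$, the first two terms are at least $\alpha$, again by \eqref{eq:param}. If $s>1$, the first three summands of $Q$ give
\[
bs<\frac{2\alpha n}Q\le\frac{2k}\alpha,\qquad
b^2s<\frac{2\alpha nb}{Q}\le2\alpha n\max\Big\{\frac1Q,\frac k{Q^2}\Big\}\le\frac2{\alpha^2}.
\]
The minimum is therefore at least $\alpha/2$.
\end{proof}

\section{Lower Bounds on Query Complexity}\label{sec:lb}

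In this section we prove Theorem \ref{thm:random} and the following result, which completes Theorem \ref{thm:main}.

\begin{theorem}\label{thm:lower}
Let $2k/n\le\alpha\le1$. If a randomized algorithm for SMCC has ratio $\alpha$ and makes at most $Q$ queries, then $Q=\Omega(\Phi(n,k,\alpha))$, with an absolute constant.
\end{theorem}

Each bound comes from a distribution over instances. By fixing the random choices of the algorithm, we may assume that it is deterministic and that $\E f(S)\ge\alpha\,\E\,\opt$ under this distribution.

The main instances are additive: $f(S)=\sum_{i\in S}w_i$. Weights in $\{0,1\}$ cannot give a linear bound, because coin-weighing schemes recover them with $O(n/\log n)$ queries \cite{ER}. We add nonnegative noise with density
\[
\varphi(x)=\frac8{3\pi}\sin^4x\quad\text{for }0<x<\pi,\qquad\varphi(x)=0\quad\text{otherwise}.
\]
For a vector $y$, write $\varphi(y)=\prod_i\varphi(y_i)$.

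\subsection{Adaptive Queries to Smooth Weights}

Fix a deterministic algorithm with at most $Q$ queries, whose decisions are measurable functions of the answers received. Extend it to all sequences of real answers, respecting the bounds $Q$ and $k$. Fix also a set $D\subseteq\U$ and a vector $z\in\R^{\U}$. For $y\in\R^D$, let $S(y)$ be the output on the weights $z+y$, where $y$ is padded with zeros. Let $\xi\in\R^D$ have density $\varphi$.

A \emph{run} $\rho$ consists of the sequence of queried sets and the output set. It does not include the answers, so there are finitely many runs. Let $C_\rho\subseteq\R^D$ be the set of vectors that produce $\rho$. Let $P_\rho$ be the orthogonal projection of $\R^D$ onto the span of the indicator vectors of the queried sets, restricted to $D$. Adding a vector in the kernel of $P_\rho$ changes none of the answers, and so
\begin{equation}\label{eq:cyl}
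C_\rho+v=C_\rho\qquad\text{whenever }P_\rho v=0 .
\end{equation}
Write $P$ for the projection of the run produced by $\xi$. It satisfies $0\le P_{ii}\le1$, $\sum_jP_{ij}^2=P_{ii}$ and $\sum_iP_{ii}\le Q$. Define
\[
\tau_i=\cot\xi_i,\qquad\kappa_i=1+\tau_i^2=1/\sin^2\xi_i,\qquad\Gamma=\E\sum_iP_{ii}\kappa_i .
\]
Direct integration gives $\E\tau_i=0$ and $\E\kappa_i=4\E\tau_i^2=4/3$. In particular, $\Gamma$ is finite.

A coordinate with large $\kappa_i$ lies near the edge of the support, where it hides little. The next lemma shows that even an adaptive algorithm cannot focus its queries on such coordinates. The proof uses integration by parts, in the manner of Stein's identity.

\begin{lemma}\label{lem:stein}
We have $\Gamma\le4Q$, $\E\|P\tau\|^2\le Q$, and $\E(P\tau)_j=0$ for every $j\in D$.
\end{lemma}
\begin{proof}
The functions $\varphi(y)$ and $\varphi(y)\cot y_i$, extended by zero, are continuously differentiable and have compact support. If $P_\rho v=0$, then by \eqref{eq:cyl} the set $C_\rho$ is a union of lines in direction $v$. The derivative of either function in direction $v$ thus integrates to zero over $C_\rho$. Take $v=(I-P_\rho)e_i$, and note that $\nabla\ln\varphi(\xi)=4\tau$.

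The first function gives $\E[(\tau_i-(P\tau)_i)\one_{\xi\in C_\rho}]=0$. Summing over $\rho$ yields $\E(P\tau)_i=0$. The second function gives
\begin{equation}\label{eq:ibp}
\E\Big[\big(4\tau_i^2-(1-P_{ii})\kappa_i-4\tau_i(P\tau)_i\big)\one_{\xi\in C_\rho}\Big]=0 .
\end{equation}
Sum \eqref{eq:ibp} over $\rho$ and $i$. Since $\E\kappa_i=4\E\tau_i^2$ and $\langle\tau,P\tau\rangle=\|P\tau\|^2$, we obtain
\[
4\,\E\|P\tau\|^2=\Gamma .
\]
Now multiply \eqref{eq:ibp} by the constant $(P_\rho)_{ii}$ before summing. This gives the equality in
\begin{align*}
3\Gamma-4Q&\le\E\sum_iP_{ii}\big(4\tau_i^2-(1-P_{ii})\kappa_i\big)=4\,\E\sum_iP_{ii}\tau_i(P\tau)_i\\
&\le4\sqrt\Gamma\sqrt{\E\|P\tau\|^2}=2\Gamma .
\end{align*}
The first inequality uses $\tau_i^2=\kappa_i-1$. The second uses Cauchy--Schwarz and $P_{ii}^2\tau_i^2\le P_{ii}\kappa_i$. Hence $\Gamma\le4Q$, and $\E\|P\tau\|^2\le Q$.
\end{proof}

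We also need an estimate for shifts of the density. It remains valid when the shift leaves the support.

\begin{claim}\label{cl:shift}
Let $\xi\in(0,\pi)^D$ and $\delta\in\R^D$. With $X=4\langle\tau,\delta\rangle$ and $Z=\sum_i\kappa_i\delta_i^2$,
\[
\varphi(\xi+\delta)/\varphi(\xi)\ge1+X-X^2-8Z .
\]
\end{claim}
\begin{proof}
If $Z>1/4$, the right side is negative. Otherwise $|\delta_i|\le\frac12\sin\xi_i$ for all $i$, so the sine is at least $\frac12\sin\xi_i$ between $\xi_i$ and $\xi_i+\delta_i$. On that segment the second derivative of $4\ln\sin$ is at least $-16\kappa_i$. By Taylor's theorem, the ratio is at least $e^{X-8Z}\ge1+X-8Z$.
\end{proof}

The next lemma bounds the effect on the output of raising one weight or erasing its noise. In both cases, the change in one coordinate can be imitated by a small shift of the noise vector.

\begin{lemma}\label{lem:change}
Let $D'\subseteq D$, $\Delta>0$ and $0<\eta\le1$. Let $\xi^j$ be $\xi$ with its $j$-th coordinate set to zero. Then
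\begin{align}
\sum_{j\in D'}\Pr\big(j\in S(\xi+\Delta e_j)\big)&\le(1+\eta)\sum_{j\in D'}\Pr\big(j\in S(\xi)\big)+52\Delta^2Q/\eta,\label{eq:raise}\\
\sum_{j\in D'}\Pr\big(j\in S(\xi)\big)&\le(1+\eta)\sum_{j\in D'}\Pr\big(j\in S(\xi^j)\big)+O(Q/\eta).\label{eq:erase}
\end{align}
\end{lemma}
\begin{proof}
Let $F_j$ be the event $j\in S(\xi)$. By \eqref{eq:cyl} with $v=\Delta(I-P_\rho)e_j$,
\[
\Pr(\xi+\Delta e_j\in C_\rho)=\int_{C_\rho}\varphi(y-\Delta e_j)\,dy=\int_{C_\rho}\varphi(y-\Delta P_\rho e_j)\,dy
\ge\E\Big[\one_{\xi\in C_\rho}\frac{\varphi(\xi-\Delta Pe_j)}{\varphi(\xi)}\Big].
\]
Apply Claim \ref{cl:shift} with $\delta=-\Delta Pe_j$. The corresponding quantities are $X_j=-4\Delta(P\tau)_j$ and $Z_j=\Delta^2\sum_i\kappa_iP_{ij}^2$. By Lemma \ref{lem:stein},
\[
\E X_j=0,\qquad\sum_j\E X_j^2\le16\Delta^2Q,\qquad\sum_j\E Z_j=\Delta^2\Gamma\le4\Delta^2Q .
\]
Summing over the runs whose output omits $j$ gives
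\begin{align*}
\Pr\big(j\in S(\xi+\Delta e_j)\big)&\le1-\E\big[(1-\one_{F_j})(1+X_j-X_j^2-8Z_j)\big]\\
&\le\Pr(F_j)+\E[X_j\one_{F_j}]+\E X_j^2+8\E Z_j\\
&\le(1+\eta)\Pr(F_j)+\Big(1+\frac1{4\eta}\Big)\E X_j^2+8\E Z_j ,
\end{align*}
where the last line uses $x\le\eta+x^2/(4\eta)$. Summing over $j\in D'$ proves \eqref{eq:raise}.

For \eqref{eq:erase}, fix $j$ and a run $\rho$ with $(P_\rho)_{jj}\le1/2$. The vector $v=(I-P_\rho)e_j/(1-(P_\rho)_{jj})$ lies in the kernel of $P_\rho$ and has $v_j=1$. Write points of $\R^D$ as $(y,x)$, where $x$ is the $j$-th coordinate, and write $v=(v',1)$. By \eqref{eq:cyl}, $(y,x)\in C_\rho$ if and only if $(y-xv',0)\in C_\rho$. So for every $x$,
\[
\Pr(\xi^j\in C_\rho)=\int\one_{(y,x)\in C_\rho}\,\varphi(y-xv')\,dy .
\]
Averaging over $x$ with density $\varphi$ gives
\[
\Pr(\xi^j\in C_\rho)\ge\E\Big[\one_{\xi\in C_\rho}\frac{\varphi(\xi+\delta)}{\varphi(\xi)}\Big],
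\qquad\text{where }\delta_j=0\text{ and }\delta_i=\frac{\xi_jP_{ij}}{1-P_{jj}}\text{ for }i\ne j .
\]
Let $X'_j$ and $Z'_j$ be the quantities of Claim \ref{cl:shift} for this $\delta$, and set both to zero when $P_{jj}>1/2$. When $P_{jj}\le1/2$, we have $\xi_j/(1-P_{jj})\le2\pi$. Therefore
\[
(X'_j)^2\le128\pi^2\big((P\tau)_j^2+P_{jj}\kappa_j\big),\qquad Z'_j\le4\pi^2\sum_i\kappa_iP_{ij}^2 .
\]
By Lemma \ref{lem:stein}, both $\sum_j\E(X'_j)^2$ and $\sum_j\E Z'_j$ are $O(Q)$. Also, $1+x\ge1-\eta/2-x^2/(2\eta)$ and $1-\eta/2\ge1/(1+\eta)$. Summing over the runs with $(P_\rho)_{jj}\le1/2$ whose output contains $j$, we get
\[
\Pr\big(j\in S(\xi^j)\big)\ge\frac{\Pr(F_j)-\Pr(P_{jj}>1/2)}{1+\eta}-\Big(1+\frac1{2\eta}\Big)\E(X'_j)^2-8\E Z'_j .
\]
At most $2Q$ indices have $P_{jj}>1/2$. Summing over $j\in D'$ proves \eqref{eq:erase}.
\end{proof}

\subsection{The Hard Instances}

Let $p=k/n$, $p<\beta\le1$ and $\Delta\ge1$. Each element $j$ independently receives a type and a noise value $\xi_j$ with density $\varphi$:
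\begin{itemize}
\item type $0$, with probability $1-\beta$, has weight $0$;
\item type $1$, with probability $\beta-p$, has weight $\xi_j$;
\item type $2$, with probability $p$, has weight $\xi_j+\Delta$.
\end{itemize}
Let $a_\ell$ be the sum over $j\in\U$ of the probability that $j$ is in the output $S$ when its type is set to $\ell$ and everything else is drawn as above. Then
\begin{equation}\label{eq:budget}
(1-\beta)a_0+(\beta-p)a_1+pa_2=\E|S|\le k .
\end{equation}
Condition on the types. Apply Lemma \ref{lem:change} with $D$ the elements of types $1$ and $2$, with $D'$ those of type $1$, and with $z$ equal to $\Delta$ on type $2$ and zero elsewhere. Averaging over the types gives
\begin{align}
(\beta-p)a_2&\le(1+\eta)(\beta-p)a_1+52\Delta^2Q/\eta,\label{eq:a2}\\
(\beta-p)a_1&\le(1+\eta)(\beta-p)a_0+O(Q/\eta).\label{eq:a1}
\end{align}

The number $H$ of elements of type $2$ is binomial with mean $k$, and $\opt\ge\Delta\min\{H,k\}$. We have $\E\min\{H,k\}=k-\frac12\E|H-k|\ge k-\sqrt k/2$. Moreover, $\min\{H,k\}\ge k(1-(1-1/k)^H)$, and the right side has mean $k(1-(1-1/n)^n)$. Hence
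\begin{equation}\label{eq:opt}
\E\,\opt\ge\Delta k\cdot\max\Big\{1-\frac1{2\sqrt k},\ 1-\frac1e\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:random}]
We may assume $k<n$. Take $\beta=1$ and $\eta=1/\Delta=(Q/n)^{1/4}$. By \eqref{eq:budget}, $(1-p)a_1\le k-pa_2$. Substituting this in \eqref{eq:a2} gives $a_2\le(1+\eta)k+52\Delta^2Q/\eta$. Since $\E f(S)\le\pi k+\Delta pa_2$, inequality \eqref{eq:opt} shows that the ratio $\alpha$ satisfies
\[
\Big(1-\frac1{2\sqrt k}\Big)\alpha\le\frac\pi\Delta+(1+\eta)p+\frac{52\Delta^2Q}{\eta n}\le p+57\eta .
\]
Thus $\alpha\le(1+1/\sqrt k)(p+57\eta)\le p+115\eta$, because $p/\sqrt k\le n^{-1/2}\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
It suffices to bound $Q$ below by a constant times each summand of $\Phi$. The last two summands need only a uniformly random hidden element $o$.

First let $f(S)=\one_{o\in S}$. The answers are bits, so the algorithm has at most $2^Q$ possible outputs. Hence $\alpha\le2^Qk/n$, that is, $Q\ge\log_2(\alpha n/k)\ge1$.

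Next, following \cite{Kuhnle,LFKK}, let $f(S)=\min\{1,\ \alpha|S|/(4k)+\one_{o\in S}\}$, which has $\opt=1$. Consider the execution on the function $\min\{1,\alpha|S|/(4k)\}$. Suppose that $o$ lies neither in its output nor in any of its queries of size below $4k/\alpha$. Then the execution on $f$ is identical, and its output has value at most $\alpha/4$. Thus $\alpha\le\alpha/4+(k+4kQ/\alpha)/n$. As $k/n\le\alpha/2$, this gives $Q\ge\alpha^2n/(16k)$.

For the first two summands we may assume $Q\le n$. Use the additive instances with
\[
\beta=\min\big\{1,\max\{2p,\,Q/k\}\big\},\qquad\Delta=(\beta^2n/Q)^{1/3},\qquad\eta=1/20 .
\]
Here $\Delta\ge1$, because either $\beta=1$ or $\beta^2\ge2p\,Q/k=2Q/n$. Also $2p\le\alpha\le1$, so $\beta-p\ge\beta/2$.

By \eqref{eq:budget}, one of $a_0,a_1,a_2$ is at most $k$. In each case \eqref{eq:a2} and \eqref{eq:a1} give
\[
a_2\le1.11\,k+O(\Delta^2Q/\beta).
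\]
Similarly, $\min\{a_0,a_1\}\le k/(1-p)\le2k$, so \eqref{eq:a1} gives $(\beta-p)a_1=O(\beta k+Q)$. If $\beta<1$, then $Q\le\beta k$. If $\beta=1$, then $(\beta-p)a_1\le k$ by \eqref{eq:budget}. In both cases $(\beta-p)a_1=O(\beta k)$. Consequently,
\[
\E f(S)\le\pi(\beta-p)a_1+(\pi+\Delta)pa_2\le1.11\,\Delta pk+O\big(\beta k+\Delta^3pQ/\beta\big).
\]
Dividing by $\Delta k$ and using \eqref{eq:opt},
\[
0.63\,\alpha\le1.11\,p+O\Big(\frac\beta\Delta+\frac{\Delta^2Q}{\beta n}\Big)=1.11\,p+O\big((\beta Q/n)^{1/3}\big).
\]
Since $p\le\alpha/2$, we conclude that $\alpha^3n=O(\beta Q)$.

As $\beta\le1$, this gives $Q=\Omega(\alpha^3n)$. As $\beta\le\max\{\alpha,Q/k\}$, it also gives $Q=\Omega(\alpha^2n)$ or $Q^2=\Omega(\alpha^3nk)$. Either one implies $Q=\Omega(\alpha^{3/2}\sqrt{nk})$, because $\alpha n\ge k$.
\end{proof}

\subsection{Deterministic Algorithms}

For comparison, we record an elementary argument showing that Theorem \ref{thm:upper} needs randomness.

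\begin{proposition}\label{prop:det}
A deterministic algorithm with $Q$ queries has ratio at most $\max\{k,Q+2\}/n$, even on additive functions.
\end{proposition}
\begin{proof}
Run the algorithm with all weights equal to $1$. Consider the nonnegative weight vectors that give the same totals to the queried sets, to the output, and to $\U$. They form a nonempty polytope defined by at most $Q+2$ equations, so a vertex has at most $Q+2$ nonzero coordinates. On these weights the algorithm returns the same set, of value at most $k$, while $\opt\ge n\min\{1,k/(Q+2)\}$.
\end{proof}

\section{Conclusions}

We have determined the randomized query complexity of SMCC up to a constant factor, for all $n$ and $k$ and all ratios from $2k/n$ to $1-1/e-\varepsilon$. Any constant advantage over a random set costs $\Omega(n)$ queries. With a smaller budget, the best ratio falls only as the cube root of the budget over a wide range of $k$. The guarantee of \bg{} holds in expectation, its constants have not been optimized, and it needs random access to the ground set. Natural next steps are the corresponding trade-offs for guarantees with high probability and for algorithms that make one pass with little memory.

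\end{document}
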